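\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Asymptotic $\gamma$-positivity for smooth Fano duals]
{Asymptotic $\gamma$-positivity for polar duals of smooth Fano polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

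\begin{document}

\begin{abstract}
Ohsugi and Tsuchiya conjectured that smooth Gorenstein polytopes have $\gamma$-positive $h^*$-polynomials. They confirmed this for polar duals of pseudo-symmetric smooth Fano polytopes by proving magic positivity. We drop pseudo-symmetry and prove an asymptotic form of the conjecture for the polar duals of all smooth Fano polytopes. For every $\varepsilon>0$, with finitely many exceptions, the dual of a $d$-dimensional smooth Fano polytope satisfies $\gamma_j>0$ for $\varepsilon d\le j\le d/2$. This includes the Charney--Davis inequality. We also give an asymptotic formula for the $h^*$-polynomial, which shows that its zeros leave every compact subset of $\CC\setminus(-\infty,0]$. In the pseudo-symmetric case, we strengthen the positivity of the magic coefficients to explicit two-sided bounds.
\end{abstract}

\maketitle

\section{Introduction}

For a lattice polytope $Q\subset\RR^d$ of dimension $d$, write $L_Q(k)=|kQ\cap\ZZ^d|$ and define the $h^*$-polynomial by
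\[
\sum_{k\ge0}L_Q(k)t^k=\frac{h^*(Q;t)}{(1-t)^{d+1}}.
\]
When $Q$ is Gorenstein, this polynomial is palindromic of some degree $s$, and the identity
\[
h^*(Q;t)=\sum_{j=0}^{\lfloor s/2\rfloor}\gamma_j(Q)\,t^j(1+t)^{s-2j}
\]
defines integers $\gamma_j(Q)$. One speaks of \emph{$\gamma$-positivity} when none of them is negative. For reflexive $Q$ we have $s=d$.

\begin{Conjecture}[Ohsugi--Tsuchiya \cite{OT}]\label{conj}
If $Q$ is smooth and Gorenstein, then $\gamma_j(Q)\ge0$ for all $j$.
\end{Conjecture}

A lattice polytope $P$ with the origin in its interior is \emph{smooth Fano} if the vertices of each facet form a lattice basis. The polar duals $P^\vee$ of these polytopes are exactly the smooth reflexive polytopes. Two methods have been used to verify Conjecture~\ref{conj} for them.

The first is \emph{magic positivity}, that is, nonnegativity of the coefficients of
\[
M_Q(y)=(1-y)^dL_Q\Bigl(\frac y{1-y}\Bigr).
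\]
Ohsugi and Tsuchiya \cite[Theorem~1.2]{OT} proved that $M_{P^\vee}$ has positive coefficients if the smooth Fano polytope $P$ is \emph{pseudo-symmetric}, meaning that it has two opposite facets. They deduced that $L_{P^\vee}$ has positive coefficients and that $h^*(P^\vee;t)$ is real-rooted and $\gamma$-positive. Their proof uses Ewald's classification \cite{Ewald}. The method cannot reach all smooth Fano polytopes, because $L_{P^\vee}$ can have a negative coefficient \cite{CLNP}.

The second method uses triangulations. Building on Choi's proof of Gal's conjecture, Liu and Tang \cite{LT} proved $\gamma$-positivity for Gorenstein polytopes with a unimodular flag triangulation, which settles a conjecture of Ferroni and Higashitani \cite{FH}. Corey and Payne \cite{CP} showed that smooth reflexive polytopes of dimension at most nine have such triangulations. In arbitrary dimension, even the integer decomposition property is unknown for these polytopes.

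Our main result requires neither symmetry nor a triangulation of a special kind.

\begin{Theorem}\label{thm:gamma}
For every $\varepsilon>0$ there is $d_0$ such that every smooth Fano polytope $P$ of dimension $d\ge d_0$ satisfies
\[
\gamma_j(P^\vee)>0\qquad(\varepsilon d\le j\le d/2).
\]
\end{Theorem}

Up to lattice equivalence, there are finitely many smooth Fano polytopes in each dimension. Hence the Charney--Davis inequality $(-1)^{d/2}h^*(P^\vee;-1)\ge0$ holds, strictly, for all but finitely many $P$ of even dimension. The theorem does not settle Conjecture~\ref{conj}. It leaves open the range $j<\varepsilon d$, the dimensions below $d_0$ (which we do not compute), and Gorenstein polytopes that are not reflexive.

Behind Theorem~\ref{thm:gamma} is an asymptotic formula. Let $w_i$ be the fraction of the volume of $P^\vee$ that lies in the pyramid over the $i$-th facet with apex $0$, and put
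\[
\psi(u)=\frac{u/2}{\sinh(u/2)},\qquad \Theta(u)=\prod_i\psi(w_iu).
\]

\begin{Theorem}\label{thm:asymptotic}
As $d\to\infty$,
\[
h^*(P^\vee;t)=(1+o(1))\,d!\vol(P^\vee)\,t^{-1/2}\Bigl(\frac{t-1}{\log t}\Bigr)^{d+1}\Theta(\log t),
\]
uniformly over smooth Fano polytopes $P$ of dimension $d$ and over $t$ in any compact subset of $\CC\setminus(-\infty,0]$.
\end{Theorem}

For large dilates of a fixed polytope, the normalized $h^*$-polynomial tends to an Eulerian polynomial \cite{BW}. Here the growing dimension plays the role of the dilation. The formula shows that real-rootedness survives in a limiting sense without pseudo-symmetry, and it gives a general obstruction to magic positivity.

\begin{Corollary}\label{cor}
Fix a compact set $K\subset\CC\setminus(-\infty,0]$ and a number $\kappa>0$. The following hold for all but finitely many smooth Fano polytopes $P$.
\begin{enumerate}
\item The polynomial $h^*(P^\vee;t)$ has no zero in $K$.
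\item If $w_i\ge\kappa$ for some $i$, then $L_{P^\vee}$ has a negative coefficient.
\end{enumerate}
\end{Corollary}

Our last result sharpens the strict positivity in \cite[Theorems~1.2 and~1.4]{OT}.

\begin{Theorem}\label{thm:magic}
Let $P$ be a pseudo-symmetric smooth Fano polytope or the symmetric edge polytope of a cycle, of dimension $d=2m+e$ with $e\in\{0,1\}$. Then, coefficientwise,
\[
(1+y)^e\bigl(1+\tfrac12y+y^2\bigr)^m\le M_{P^\vee}(y)\le(1+y)^d .
\]
\end{Theorem}

The proofs of Theorems~\ref{thm:gamma} and~\ref{thm:asymptotic} start from the Riemann--Roch formula, which recovers the Ehrhart polynomial from the way the volume changes when facets move \cite{PK}. A facet of $P^\vee$ can move inward by a lattice unit before the polytope degenerates. The main point is that facets can also move slightly outward, at the cost of a negligible volume. This forces the relevant intersection numbers to be almost multiplicative.

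Section~\ref{sec:prelim} fixes notation and bounds the volumes of slices. Section~\ref{sec:outward} treats the outward motion, and Section~\ref{sec:local} derives the estimates for intersection numbers. Section~\ref{sec:strip} proves Theorem~\ref{thm:asymptotic}, and Section~\ref{sec:applications} proves the other statements.

\section{Preliminaries and reduction}\label{sec:prelim}

We use \cite{CLS} for toric varieties and \cite{Schneider} for convex geometry. Let $P\subset\RR^d$ be a smooth Fano polytope with vertices $v_1,\dots,v_n$, and let $Q=P^\vee$. By Casagrande's theorem \cite{Casagrande}, $n\le3d$.

Asymptotic notation refers to $d\to\infty$ and is uniform in $P$. Constants $c,C>0$ may depend on parameters declared to be fixed, and $d$ is assumed large in terms of these. We write $\NN=\{0,1,\dots\}$, and $|\alpha|$ for the sum of the entries of a nonnegative vector.

\subsection{Intersection numbers}

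Let $X$ be the smooth projective toric variety of the face fan of $P$, with invariant divisors $D_1,\dots,D_n$. The class $H=\sum_iD_i$ is ample, and $H^d=d!\vol(Q)$. We call $I\subseteq[n]$ a \emph{face} if the $v_i$ with $i\in I$ are the generators of a cone of the fan. The product $D_I=\prod_{i\in I}D_i$ is then the class of a smooth toric subvariety, and otherwise it is zero.

For $\xi=(x,k)\in\RR^d\times\RR$, put $s_i(\xi)=k-\langle v_i,x\rangle$ and $s_I=(s_i)_{i\in I}$. Let $\cC$ be the cone on which all $s_i$ are nonnegative, and identify $Q$ with its section at height $k=1$. We have
\begin{equation}\label{eq:linear}
kH=\sum_is_i(\xi)D_i .
\end{equation}
Curve classes are the \emph{relations}, the vectors $c\in\RR^n$ with $\sum_ic_iv_i=0$. Here $D_i\cdot c=c_i$. We put $\deg c=\sum_ic_i$, so that $\sum_ic_is_i(\xi)=k\deg c$.

The following facts are well known; compare \cite{Mustata}.

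\begin{Lemma}\label{lem:nef}
The classes $N_i=H-D_i$ are nef. If $\xi=(x,k)\in\cC$ and $|s_I(\xi)|<k$, then $I$ is a face.
\end{Lemma}

\begin{proof}
By \cite{Batyrev}, each minimal nonface $J$ gives an integral relation $c$ with $c_i=1$ on $J$ and $c_i\le0$ elsewhere, and these relations generate the cone of curves. Since $H$ is ample, $\deg c\ge1$. Hence $N_i\cdot c\ge0$, and $|s_J(\xi)|\ge k\deg c\ge k$.
\end{proof}

Concretely, for a maximal face $S$ and $i\in S$, the point of height $1$ with $s_i=1$ and $s_j=0$ for $j\in S\setminus\{i\}$ lies in $Q$.

Define a linear functional $\varphi$ on polynomials in the $D_i$ by $\varphi(Z)=Z\cdot H^{d-m}/H^d$ for $Z$ homogeneous of degree $m\le d$, and by zero in higher degrees. Thus $w_i=\varphi(D_i)$. In products of degree at most $d$, we may replace $H$ by $1$ and $N_i$ by $1-D_i$ under $\varphi$. For $\alpha\in\NN^I$, put
\[
b_I(\alpha)=\varphi(D_IN^\alpha)\ge0\quad\text{if }|I|+|\alpha|\le d,
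\]
and $b_I(\alpha)=0$ otherwise. If $j\notin I$ and $\Omega$ is a product of nef classes, then, in degrees at most $d$,
\begin{equation}\label{eq:telescope}
\varphi(D_I\Omega)=\sum_{a<A}\varphi(D_ID_jN_j^a\Omega)+\varphi(D_IN_j^A\Omega),
\end{equation}
and every term is nonnegative. Consequently,
\begin{equation}\label{eq:monotone}
\varphi(D_IN^\nu)\le b_K(\nu|_K)\le1\qquad(K\subseteq I,\ \nu\in\NN^n,\ |I|+|\nu|\le d).
\end{equation}

\subsection{Volumes of slices}

Volumes in the fibers of $s_I$ are normalized by the induced lattice.

\begin{Lemma}\label{lem:weak}
There is an absolute constant $C_0$ with the following property. Let $I$ be a face with $|I|=p\ge1$, and let $K_1,\dots,K_{d-p}\subseteq Q$ be polytopes, each lying in a fiber of $s_I$. Then their mixed volume satisfies
\[
(d-p)!\,V(K_1,\dots,K_{d-p})/H^d\le\min\{1,(C_0d/p^2)^p\}.
\]
In particular, $b_I(\alpha)\le(C_0d/p^2)^p$ for all $\alpha$.
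\end{Lemma}

\begin{proof}
Let $K\subset\RR^I$ be the image of $Q$ under $x\mapsto(\langle v_i,x\rangle)_{i\in I}$. The projection formula \cite[Theorem~5.3.1]{Schneider} and monotonicity give
\[
\binom dp^{-1}\vol(K)\,V(K_1,\dots,K_{d-p})=V(Q,\dots,Q,K_1,\dots,K_{d-p})\le\vol(Q).
\]
So the quantity to be bounded is at most $1/(p!\vol K)$. This is at most $1$, because $K$ is a lattice polytope.

Let $M$ be the polar body of $K-K$. If $a\in pM\cap\ZZ^I$, then $\sum_ia_iv_i\in pP$, since $0\in Q$. By smoothness, every lattice point of $pP$ is a sum of at most $p$ vertices. Van der Corput's form of Minkowski's theorem therefore yields
\[
2^{-p}\vol(pM)\le|pM\cap\ZZ^I|\le\binom{n+p}p\le(4ed/p)^p .
\]
The Bourgain--Milman inequality \cite{BM} states that $\vol(K-K)\vol(M)\ge c^p/p!$. The Rogers--Shephard inequality gives $\vol(K-K)\le4^p\vol(K)$. Together these prove the bound. It applies to $b_I(\alpha)$, because the polytopes of $H$ and $N_i$ on $D_I$ are slices of $Q$.
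\end{proof}

For a face $I$ with $|I|=p$ and for $\sigma\in\RR^I$, define
\[
Q_I(k,\sigma)=\{\xi\text{ of height }k: s_I(\xi)=\sigma,\ s_j(\xi)\ge0\text{ for }j\notin I\}.
\]
If $\sigma\ge0$ and $k\ge|\sigma|$, this is the polytope of the nef class $(k-|\sigma|)H+\sum_i\sigma_iN_i$ on $D_I$. In that case
\begin{equation}\label{eq:minkowski}
Q_I(k,\sigma)=(k-|\sigma|)\,Q_I(1,0)+\sum_{i\in I}\sigma_i\,Q_I(1,e_i).
\end{equation}
Under the probability measure $e^{-k}d\xi/H^d$ on $\cC$, the vector $s_I$ has density
\[
f_I(\sigma)=\frac1{H^d}\int_0^\infty e^{-k}\vol Q_I(k,\sigma)\,dk\qquad(\sigma\ge0),
\]
which is log-concave by Pr\'ekopa's theorem. By \eqref{eq:minkowski}, the range $k\ge|\sigma|$ contributes exactly
\begin{equation}\label{eq:g}
e^{-|\sigma|}g_I(\sigma),\qquad\text{where}\quad g_I(\sigma)=\sum_\alpha b_I(\alpha)\frac{\sigma^\alpha}{\alpha!}.
\end{equation}
If $p\le d/4$, then by Lemma~\ref{lem:weak} the range $k\le d/2$ contributes at most
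\begin{equation}\label{eq:low}
\int_0^{d/2}e^{-k}\frac{k^{d-p}}{(d-p)!}\,dk=O(e^{-cd}).
\end{equation}

\subsection{The Ehrhart series}

Put
\[
\Phi(u)=\varphi\Bigl(\prod_i\psi(uD_i)\Bigr)=\sum_{m=0}^d\Phi_mu^m .
\]
The Todd class of $X$ is $e^{H/2}\prod_i\psi(D_i)$, so the Riemann--Roch theorem gives
\begin{equation}\label{eq:RR}
L_Q(k)=H^d\sum_{m=0}^d\Phi_m\frac{(k+1/2)^{d-m}}{(d-m)!}.
\end{equation}
Differentiating the partial fraction expansion of $1/(2\sinh(u/2))$, we obtain
\begin{equation}\label{eq:periodic}
F(u):=\sum_{k\ge0}L_Q(k)e^{-(k+1/2)u}
=H^d\sum_{m=0}^d\Phi_m\sum_{a\in\ZZ}\frac{(-1)^a}{(u+2\pi\ii a)^{d+1-m}} .
\end{equation}
The function $\Psi(u)=u^{d+1}F(u)/H^d$ is therefore even and holomorphic for $|\Im u|<2\pi$, and $\Psi-\Phi$ vanishes to order at least $d+1$ at $0$. With $t=e^{-u}$,
\[
h^*(Q;t)=H^d\,t^{-1/2}\Bigl(\frac{1-t}u\Bigr)^{d+1}\Psi(u).
\]
On compact subsets of $|\Im u|<2\pi$ we have $\log\psi(w_iu)=O(w_i)$, so $\Theta$ and $1/\Theta$ are bounded there. Theorem~\ref{thm:asymptotic} thus reduces to showing that $\Psi-\Theta\to0$ on compact subsets of the strip $|\Im u|<\pi$.

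\section{Moving facets outward}\label{sec:outward}

From now on,
\[
T=d^{0.01},\qquad\delta=\exp(-d^{0.89}).
\]
For $a,\alpha\in\NN^I$, write $a^{\underline\alpha}=\prod_ia_i(a_i-1)\cdots(a_i-\alpha_i+1)$. We show that a decomposition like \eqref{eq:minkowski} remains almost valid when it is based at the outward slice $\sigma=-T\one$. As a result, the numbers $b_I(\alpha)$ are close to the factorial moments of a positive measure.

\begin{Proposition}\label{prop:moments}
Let $I$ be a face with $|I|\le d^{0.7}$. There are numbers $\mu_I(a)\ge0$ for $a\in\NN^I$, only finitely many of them nonzero, such that
\[
\Bigl|b_I(\alpha)-\sum_a\mu_I(a)\frac{a^{\underline\alpha}}{T^{|\alpha|}}\Bigr|\le\delta\qquad(|\alpha|\le d^{0.85}).
\]
\end{Proposition}

\begin{proof}
Put $p=|I|$ and $q=\lceil d^{0.9}\rceil$. For $y\in\RR_{\ge0}^I$, define
\[
\widetilde g(y)=\frac{e^{-pT}}{H^d}\int_0^\infty e^{-r}\vol\bigl(Q_I(r,-T\one)+Q_I(|y|,y)\bigr)\,dr .
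\]
Let $\sigma\in[0,1]^I$, $y=\sigma+T\one$ and $k=r+|y|$. The Minkowski sum, which may be empty, lies in $Q_I(k,\sigma)$. Hence $\widetilde g(y)\le g_I(\sigma)<\infty$. By \eqref{eq:minkowski} and the nonnegativity of mixed volumes, $\widetilde g$ is a polynomial of degree at most $d$ with nonnegative coefficients.

\smallskip
\noindent\emph{Claim. If $k\ge d/2$ and $\xi\in Q_I(k,\sigma)$ is not in this Minkowski sum, then $s_j(\xi)\le4T$ for at least $q$ indices $j\notin I$.}

\smallskip
By assumption, no $\xi'\in Q_I(|y|,y)$ satisfies $s_j(\xi')\le s_j(\xi)$ for all $j\notin I$. By separation, there are numbers $c'_j\ge0$ with
\[
\sum_{j\notin I}c'_js_j(\xi)<\sum_{j\notin I}c'_js_j(\xi')\qquad\text{for all }\xi'\in Q_I(|y|,y).
\]
The fan of $D_I$ is complete. So there are a maximal face $S\supseteq I$ and a vector $c''\ge0$ supported on $S\setminus I$ such that $\sum_{j\notin I}(c'_j-c''_j)v_j$ lies in the span of $\{v_i:i\in I\}$. Extend $c'-c''$ to a relation $c$.

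Every nef class is a nonnegative combination of the $D_j$ with $j\notin S$, and $c_j\ge0$ for these $j$. Thus $c$ is nonnegative on nef classes. By Lemma~\ref{lem:nef},
\[
\deg c\ge0\qquad\text{and}\qquad c_j\le\deg c\quad\text{for all }j.
\]
Choose $\xi'\in Q_I(|y|,y)$ with $s_j(\xi')=0$ on $S\setminus I$, which is possible by nefness. With $c_j^+=\max(c_j,0)\le c'_j$, we get
\begin{equation}\label{eq:farkas}
k\deg c-\sum_{i\in I}c_i\sigma_i\le\sum_{j\notin I}c_j^+s_j(\xi)<\sum_{i\in I}y_i(\deg c-c_i).
\end{equation}
Put $Z=\sum_{j\notin I}c_j^+$, so that $Z\ge-\sum_{i\in I}c_i$. The two ends of \eqref{eq:farkas} give $r\deg c<TZ$. Since $r\ge d/3$, we have $Z>0$, and each $c_j^+$ is at most $3TZ/d$. Moreover, the right-hand side of \eqref{eq:farkas} is at most
\[
(T+1)(p\deg c+Z)\le2TZ .
\]
So the indices with $s_j(\xi)\le4T$ carry at least half of the weight $Z$. There are therefore at least $d/(6T)\ge q$ of them, which proves the claim.

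\smallskip
Let $J$ consist of $q$ such indices. Then $|s_{I\cup J}(\xi)|\le p+4Tq<k$, so $I\cup J$ is a face by Lemma~\ref{lem:nef}. We integrate \eqref{eq:g} for this face over $[0,4T]^J$ and sum over $J$. By Lemma~\ref{lem:weak} and \eqref{eq:low},
\[
0\le e^{-|\sigma|}\bigl(g_I(\sigma)-\widetilde g(\sigma+T\one)\bigr)\le O(e^{-cd})+\binom nq\Bigl(\frac{4TC_0d}{q^2}\Bigr)^q=O(e^{-q}).
\]
By Markov's inequality for polynomials of degree at most $d$, a partial derivative multiplies the supremum norm on $[0,1]^I$ by at most $2d^2$. Hence, for $|\alpha|\le d^{0.85}$,
\[
|b_I(\alpha)-\partial^\alpha\widetilde g(T\one)|\le C(2d^2)^{|\alpha|}e^{p-q}\le\delta .
\]
It remains to define $\mu_I$ by $\widetilde g(y)=\sum_a\mu_I(a)(y/T)^a$.
\end{proof}

\section{Estimates for intersection numbers}\label{sec:local}

\subsection{Summability}

Put
\[
\lambda=1/\log d,\qquad r=\lfloor\lambda T/2\rfloor,\qquad\eta=(1+\lambda/2)^{-r}.
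\]
Then $\eta\ge e^{-T}$, and $\eta$ tends to zero faster than any power of $1/d$. Let $b_I^+(\alpha)=b_I(\alpha)+4\delta/\eta$.

\begin{Lemma}\label{lem:growth}
If $|I|\le d^{0.7}$, $|\alpha|\le d^{0.8}$ and $i\in I$, then
\begin{align}
b_I(\alpha+e_i)&\le(1+\lambda)b_I(\alpha)+\eta\,b_{I\setminus\{i\}}(\alpha|_{I\setminus\{i\}})+4\delta,\label{eq:step}\\
b_I(\alpha)&\le(1+\lambda)^{|\alpha|}\sum_{K\subseteq I}b_K^+(0)\prod_{j\in I\setminus K}\eta\alpha_j.\label{eq:growth}
\end{align}
\end{Lemma}

\begin{proof}
We may assume that $I$ is a face. For $x\in\NN$, separating the cases $x\le(1+\lambda)T$ and $x>(1+\lambda)T$ shows that
\[
x/T\le1+\lambda+\eta\,x^{\underline{r+1}}/T^{r+1}.
\]
Take $x=a_i-\alpha_i$, multiply by $\mu_I(a)a^{\underline\alpha}/T^{|\alpha|}$, and sum over $a\ge\alpha$. Then apply Proposition~\ref{prop:moments}, and bound $b_I(\alpha+(r+1)e_i)$ by \eqref{eq:monotone}. This gives \eqref{eq:step}.

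The numbers $b^+$ satisfy \eqref{eq:step} without the term $4\delta$. Lowering the coordinates of $\alpha$ to zero, one after another, gives \eqref{eq:growth}.
\end{proof}

For $0<\theta<1$, put $W_I(\theta)=\sum_\alpha b_I(\alpha)\theta^{|\alpha|}$.

\begin{Proposition}\label{prop:sum}
For fixed $x>0$ and $0<\theta<1$, we have $\sum_Ix^{|I|}W_I(\theta)=O(1)$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:weak},
\[
\sum_{|I|=p}x^pW_I(\sqrt\theta)\le(Cd^2/p^3)^p .
\]
These bounds sum to $\exp(O(d^{2/3}))$, and those with $p>d^{0.7}$ sum to $o(1)$. So the terms of our sum with $|I|>d^{0.7}$ or $|\alpha|>d^{0.8}$ contribute $o(1)$.

Let $c_p=\sum_{|I|=p}b_I(0)$. The identity $H=\sum_jD_j$ gives
\[
\sum_{j\notin I}b_{I\cup\{j\}}(0)=b_I(0)+\sum_{i\in I}\bigl(b_I(e_i)-b_I(0)\bigr).
\]
By \eqref{eq:step}, for $1\le p\le d^{0.7}$,
\[
(p+1)c_{p+1}\le(1+\lambda p)c_p+\eta n\,c_{p-1}+\exp(-d^{0.8}).
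\]
Here $c_0=c_1=1$, and both $\lambda$ and $\eta n$ tend to zero. Induction gives $c_p=O(y^p)$ for every fixed $y>0$, uniformly in $p\le d^{0.7}$. The same bound holds for $\sum_{|K|=p}b_K^+(0)$. By \eqref{eq:growth}, the remaining terms sum to at most
\[
(1+C\eta)^n\sum_{|K|\le d^{0.7}}C^{|K|}b_K^+(0)=O(1).\qedhere
\]
\end{proof}

\subsection{Multiplicativity in fixed degree}

\begin{Proposition}\label{prop:mult}
For fixed $m$, we have $\Phi_m=[u^m]\Theta(u)+o(1)$.
\end{Proposition}

\begin{proof}
Fix $p$ and exponents $\beta_1,\dots,\beta_p\ge2$. We show that, uniformly over ordered sets $I$ of size $p$,
\begin{equation}\label{eq:mult}
\Bigl|\varphi\Bigl(\prod_{i\in I}D_i^{\beta_i}\Bigr)-\prod_{i\in I}w_i^{\beta_i}\Bigr|
\le o(1)\Bigl(b_I(0)+\prod_{i\in I}w_i\Bigr)+O(\sqrt\eta).
\end{equation}
This suffices, because $\psi$ has no linear term and the right-hand sides sum to $o(1)$ by Proposition~\ref{prop:sum}. We argue along a sequence of pairs $(P,I)$ with $d\to\infty$, and pass to subsequences so that bounded quantities converge.

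First we note that
\begin{equation}\label{eq:heavy}
b_I(0)\to0\quad\text{implies}\quad\min_{i\in I}w_i\to0 .
\end{equation}
Otherwise there is a fixed $A$ with $\sum_{i\in I}(1-w_i)^A\le1/2$. The Alexandrov--Fenchel inequality gives $\varphi(N_i^A)\le(1-w_i)^A$. Repeated use of \eqref{eq:telescope} then gives
\[
\sum_{\alpha\in\{0,\dots,A-1\}^I}b_I(\alpha)=\varphi\Bigl(\prod_{i\in I}(1-N_i^A)\Bigr)\ge1-\sum_{i\in I}\varphi(N_i^A)\ge\frac12 .
\]
The left-hand side is $O(b_I(0)+\eta)$ by \eqref{eq:growth}, which proves \eqref{eq:heavy}.

If $b_I(0)\le\sqrt\eta$, then \eqref{eq:mult} follows from \eqref{eq:growth} and \eqref{eq:heavy}. So assume that $b_I(0)>\sqrt\eta$. By \eqref{eq:growth}, $b_I(\alpha)/b_I(0)\le1+o(1)$ for fixed $\alpha$. Let $a$ be random with law proportional to $\mu_I$, and put $Y=a/T$. By Proposition~\ref{prop:moments}, each moment of $Y$ is bounded, and
\[
\EE\,Y^\alpha=b_I(\alpha)/b_I(0)+o(1).
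\]
The Alexandrov--Fenchel inequality $b_I(0)b_I(2e_i)\le b_I(e_i)^2$ shows that the variance of $Y_i$ tends to zero. Hence $Y_i\to1-\omega_i$ in probability for some $\omega_i\in[0,1]$, and
\begin{equation}\label{eq:geometric}
\frac{b_I(\alpha)}{b_I(0)}\to\prod_i(1-\omega_i)^{\alpha_i},\qquad
\frac{\varphi(\prod_iD_i^{\beta_i})}{b_I(0)}\to\prod_i\omega_i^{\beta_i-1}.
\end{equation}

Suppose that some $\omega_i$ is zero. Since $\sum_ab_I(ae_i)\le1$ by \eqref{eq:telescope}, we get $b_I(0)\to0$. Now \eqref{eq:mult} follows from \eqref{eq:heavy} and \eqref{eq:geometric}.

Suppose that all $\omega_i$ are positive. We have $b_I(\alpha)=O(4^{|\alpha|}b_I(0))$ for all $\alpha$. This follows from \eqref{eq:growth} if $|\alpha|\le d^{0.8}$, and from $b_I(\alpha)\le1$ otherwise. By \eqref{eq:g}, \eqref{eq:low} and \eqref{eq:geometric},
\[
f_I(\sigma)/b_I(0)\to e^{-\langle\omega,\sigma\rangle}
\]
locally uniformly. By log-concavity, the left-hand side is at most $e^{-c|\sigma|}$ for $|\sigma|\ge1$, so we may integrate the limit. The integral of $f_I$ over $\RR_{\ge0}^I$ is $1$, and its integral over the face $\sigma_i=0$ is $w_i$. Thus $b_I(0)\to\prod_i\omega_i>0$ and $w_i\to\omega_i$. Again \eqref{eq:mult} follows from \eqref{eq:geometric}.
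\end{proof}

\subsection{High self-intersections}

The last coefficients $\gamma_j$ depend on $\Phi$ near $u=\pi\ii$. Expanding $D_i^m=(H-N_i)^m$ costs a factor $2^m$, which controls $\Phi$ only for $|u|<\pi$. The next lemma lowers this cost. We write $\beta(\Lambda)=\sum_{i\in\Lambda}\beta_i$.

\begin{Lemma}\label{lem:gain}
Let $I$ be a face, let $\Lambda\subseteq I$, and let $\beta\in\NN^I$ with $|I|+|\beta|\le d$. Then
\[
|\varphi(D_ID^\beta)|\le n^{|\Lambda|}(3/2)^{\beta(\Lambda)}\,2^{\beta(I\setminus\Lambda)}\max_{\nu\in\NN^n,\ |\nu|\le|\beta|}\varphi(D_IN^\nu).
\]
\end{Lemma}

\begin{proof}
Call a class \emph{effective} if it is a nonnegative combination of the $D_K$ with $K\supseteq I$. Multiplication by a nef class preserves effectivity. Write $|Z|\preceq Z'$ if both $Z'+Z$ and $Z'-Z$ are effective.

Fix $i\in I$, and put $A_y=N_i+\frac12N_y$ for $y\in[n]$. We claim that, for all faces $K\supseteq I$ and all $m\ge0$,
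\begin{equation}\label{eq:dominate}
|D_i^mD_K|\preceq(H+N_i)^mD_K,\qquad|D_i^mD_K|\preceq\sum_{y=1}^nA_y^mD_K .
\end{equation}
The lemma follows by applying the second bound for each $i\in\Lambda$ and the first for each $i\notin\Lambda$, and then expanding.

The first bound is clear. We prove the second by induction on $m$, the case $m=0$ being trivial. Let $G$ be the face of $Q$ on which $s_j=0$ for $j\in K\setminus\{i\}$.

Suppose that $G$ contains a point with $s_i=2$. By \eqref{eq:linear}, the class $Z_-=\frac12(H-2D_i)D_K$ is effective, and so is $Z_+=\frac12HD_K$. We have $Z_+-Z_-=D_iD_K$ and $Z_++Z_-=N_iD_K$. By induction,
\[
|D_i^mD_K|\preceq\sum_yA_y^{m-1}N_iD_K,
\]
which implies the claim.

Otherwise $s_i\le1$ on $G$, since $G$ is a lattice polytope. Let $S\supseteq K$ be a maximal face. At the corresponding vertex of $Q$, the edge leaving the facet $s_i=0$ lies in $G$ and so has length one. Its other end corresponds to a maximal face $S'=(S\setminus\{i\})\cup\{i'\}$. Its curve class is an integral relation $c$ supported on $S\cup\{i'\}$, with $c_i=c_{i'}=1$ and $\deg c=1$. In particular, $c$ has a negative entry.

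For any $y$ with $c_y<0$, the point with $s_y=1$ and $s_j=0$ on $S'\setminus\{y\}$ lies in $Q$ by Lemma~\ref{lem:nef}, and there $s_i=1-c_y\ge2$. This point is not in $G$, so $y\in K$. Hence on $G$ we have $1-s_i=\sum_{j\notin K}c_js_j$ with nonnegative coefficients. It follows that every facet $j\ne i$ with $c_j\ne0$ contains the face $G'=G\cap\{s_i=1\}$. The normals of the facets containing $G'$ are linearly independent, so $c$ does not depend on $S$.

Fix $y$ with $c_y<0$. For each $S$, consider the line on which $s_y=1$ and $s_j=0$ for $j\in S\setminus\{i,y\}$. It contains a point of $Q$ with $s_i=0$ by Lemma~\ref{lem:nef}, and one with $s_i\ge2$ by the preceding paragraph. So it contains a point of $Q$ with $s_i=2$. By \eqref{eq:linear}, the class $N_y-2D_i$ is a nonnegative combination of the $D_j$ with $j\notin S$. As $S$ was arbitrary, this class is nef on $D_K$. So are
\[
A_y-D_i=N_i+\tfrac12(N_y-2D_i)\qquad\text{and}\qquad A_y+D_i=H+\tfrac12N_y .
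\]
Writing $D_i$ as half their difference gives $|D_i^mD_K|\preceq A_y^mD_K$.
\end{proof}

\begin{Proposition}\label{prop:disc}
Let $R=1.001\pi$. Then $\sum_m|\Phi_m|R^m=O(1)$. Consequently, $\Phi-\Theta\to0$ on compact subsets of $|u|<R$.
\end{Proposition}

\begin{proof}
The second assertion follows from the first and Proposition~\ref{prop:mult}. The $m$-th Taylor coefficient of $\psi$ has modulus at most $2(2\pi)^{-m}$. It therefore suffices to show that
\begin{equation}\label{eq:target}
\sum_I\sum_{\beta\in\NN^I}2^{|I|}\rho^{|\beta|}\,|\varphi(D_ID^\beta)|=O(1),\qquad\rho=0.5005 .
\end{equation}

First replace $\rho$ by $0.501$, and use Lemma~\ref{lem:gain} with $\Lambda=\{i:\beta_i\ge4\log d\}$. We have
\[
\sum_{m<4\log d}1.002^m+n\sum_{m\ge4\log d}0.7515^m\le d^{0.01}.
\]
By \eqref{eq:monotone} and Lemma~\ref{lem:weak}, the terms with $|I|=p$ then sum to at most $(Cd^{2.01}/p^3)^p$. These bounds sum to $\exp(O(d^{0.67}))$, and those with $p>d^{0.7}$ sum to $o(1)$. So the terms of \eqref{eq:target} with $|I|>d^{0.7}$ or $|\beta|>d^{0.8}$ contribute $o(1)$.

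For the other terms, Proposition~\ref{prop:moments} gives
\[
\varphi(D_ID^\beta)=\sum_a\mu_I(a)\prod_{i\in I}E_{\beta_i}(a_i)+O(2^{|\beta|}\delta),
\]
where $E_m$ is the Charlier polynomial
\[
E_m(x)=\sum_{l=0}^m(-1)^l\binom ml\frac{x^{\underline l}}{T^l}=m!\,[z^m]\,e^z(1-z/T)^x .
\]
Let $x\in\NN$, $1\le m\le T/100$ and $x^*=\max(1,x/T)$. On the circle $|z|=m/x^*$,
\[
|e^z(1-z/T)^x|\le\exp\Bigl(\bigl(1-\tfrac xT\bigr)\Re z+\frac{x|z|^2}{2T^2}\Bigr)\le e^{m+m^2/(2T)}.
\]
If $x\ge T$, then $x^m\le0.99^{-m}x^{\underline m}$. Cauchy's estimate and Stirling's formula thus yield
\[
|E_m(x)|\le C\cdot1.1^m\bigl(1+x^{\underline m}/T^m\bigr).
\]

Now take $\Lambda=\{i:\beta_i>T/100\}$, $K=I\setminus\Lambda$ and $\theta=0.99$. We use the last inequality for $i\in K$ and the triangle inequality for $i\in\Lambda$. Proposition~\ref{prop:moments} and \eqref{eq:monotone} then give the first of the following bounds, and Lemma~\ref{lem:gain} gives the second:
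\begin{align*}
|\varphi(D_ID^\beta)|&\le C^{|I|}\,1.1^{\beta(K)}\,2^{\beta(\Lambda)}\,\theta^{-|\beta|}W_K(\theta)+O(C^{|I|}2^{|\beta|}\delta),\\
|\varphi(D_ID^\beta)|&\le n^{|\Lambda|}\,2^{\beta(K)}\,1.5^{\beta(\Lambda)}\,\theta^{-|\beta|}W_K(\theta).
\end{align*}
The terms containing $\delta$ contribute $o(1)$ to \eqref{eq:target}. We take the geometric mean of the two main terms and note that $\rho\sqrt3/\theta<0.88$. The rest of \eqref{eq:target} is then at most
\[
\bigl(1+C\sqrt n\cdot0.88^{T/100}\bigr)^n\sum_KC^{|K|}W_K(\theta),
\]
which is bounded by Proposition~\ref{prop:sum}.
\end{proof}

\section{The Ehrhart series in a strip}\label{sec:strip}

To pass from Taylor coefficients to the whole strip, we need a rough bound for $\Psi$.

\begin{Proposition}\label{prop:rough}
For fixed $U>0$, we have $|\Psi(u)|\le e^{o(d)}$ uniformly on $|\Re u|\le U$, $|\Im u|\le\pi$.
\end{Proposition}

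\begin{proof}
By evenness and continuity we may assume that $\Re u>0$. Fix an integer $\ell\ge2(U+\pi)$. As $\chi$ runs over the characters of $(\ZZ/\ell\ZZ)^{d+1}$,
\[
e^{u/2}F(u)=\ell^{-d-1}\sum_\chi S_\chi,\qquad
S_\chi=\sum_{(x,k)\in\cC\cap\ZZ^{d+1}}\chi(x,k)e^{-uk/\ell}.
\]
Since $|\Im u|\le\pi$, every $\ell$-th root of unity $\zeta$ satisfies
\begin{equation}\label{eq:root}
|1-\zeta e^{-u/\ell}|\ge|1-e^{-u/\ell}|\ge\frac{|u|}\ell e^{-2|u|/\ell}.
\end{equation}
Any lattice triangulation of $Q$ gives a decomposition of $\cC$ into half-open simplicial cones with generators of height one. Their fundamental parallelepipeds contain $H^d$ lattice points in total. Summing geometric series gives, for every $\chi$,
\begin{equation}\label{eq:trivial}
\ell^{-d-1}|S_\chi|\le H^d|u|^{-d-1}e^{2|u|(d+1)/\ell}.
\end{equation}

We show that all but $e^{o(d)}$ characters are negligible. The restriction of $\chi$ to $\ZZ^d$ is an $\ell$-torsion point $g$ of the torus of $X$. The fixed locus of $g$ is a disjoint union of subvarieties $D_J$. The holomorphic Lefschetz formula \cite{AS} reads
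\[
\sum_{x\in kQ\cap\ZZ^d}\chi(x,k)=\sum_J\zeta_J^k\int_Xe^{kH}D_J\prod_{i\in J}\frac1{1-\zeta_{J,i}e^{-D_i}}\prod_{j\notin J}\frac{D_j}{1-e^{-D_j}} .
\]
Here $\zeta_J$ and $\zeta_{J,i}\ne1$ are $\ell$-th roots of unity. The $\zeta_{J,i}$ describe the action of $g$ normal to $D_J$, and together with $J$ they determine $g$.

Put $q=\lceil d/\sqrt{\log d}\rceil$. The number of characters having a fixed component with $|J|<q$ is at most
\[
\ell\sum_{p<q}\binom np\ell^p=e^{o(d)}.
\]
For these we use \eqref{eq:trivial}.

For any other character, expand the two products into monomials $D^\beta$ of degree at most $d$. There are at most $2^{4d}$ of them, and their coefficients have modulus at most $C^d$. Since $|J|\ge q$, Lemma~\ref{lem:weak} gives $|\varphi(D_JD^\beta)|\le2^d(C_0d/q^2)^q$. Also, $|\sum_kk^m\tau^k/m!|\le|1-\tau|^{-m-1}$ for $|\tau|<1$, because the Eulerian numbers sum to $m!$. By \eqref{eq:root}, all these characters together contribute at most
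\[
C^d(C_0d/q^2)^q\,H^d|u|^{-d-1}=o(H^d|u|^{-d-1}).
\]
Hence $|\Psi(u)|\le\exp(2(U+\pi)d/\ell+o(d))$. As $\ell$ was arbitrary, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
For $|\Im u|<\pi$, the poles $y=2\pi\ii a/u$ of $\psi(uy)$ satisfy $|1-y|>1$. We may therefore expand
\[
\psi(uy)=1+y\sum_{a\ge0}\psi_a(u)(1-y)^a .
\]
The functions $\psi_a$ are holomorphic in the strip, and $\psi_a$ vanishes to order at least $a+1$ at $0$. On each compact subset of the strip, Cauchy's estimate gives $|\psi_a|\le x\theta^a$ for some $x>0$ and $\theta<1$. Define
\[
\widetilde\Phi(u)=\sum_I\sum_{\alpha\in\NN^I}b_I(\alpha)\prod_{i\in I}\psi_{\alpha_i}(u).
\]
By Proposition~\ref{prop:sum}, $\widetilde\Phi=O(1)$ on compact subsets of the strip.

This sum is the expansion of $\varphi(\prod_i\psi(uD_i))$ with the terms $|I|+|\alpha|>d$ omitted. Those terms are divisible by $u^{d+1}$. Hence $\Psi-\widetilde\Phi$ vanishes to order at least $d+1$ at $0$.

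Take an open rectangle containing $0$ with closure in the strip, and let $\omega$ map it conformally onto the unit disc with $\omega(0)=0$. Proposition~\ref{prop:rough} and the Schwarz lemma give
\[
|\Psi(u)-\widetilde\Phi(u)|\le e^{o(d)}|\omega(u)|^{d+1}.
\]
Thus $\Psi=O(1)$ on compact subsets of the strip. By Proposition~\ref{prop:mult}, each Taylor coefficient of $\Psi-\Theta$ at $0$ tends to zero. Vitali's theorem now gives $\Psi-\Theta\to0$ on compact subsets.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{The \texorpdfstring{$\gamma$}{gamma}-coefficients}

Put $z=\cosh(u/2)$ and $B(z)=1/\psi(u)$. The function $B$ is holomorphic and nonzero on $\CC\setminus(-\infty,-1]$, and
\[
\log B(z)=\log(2/\pi)+2z/\pi+O(z^2).
\]
The strip $|\Im u|<\pi$ corresponds to $\Re z>0$, and there
\begin{equation}\label{eq:Gamma}
\Gamma(z):=\sum_j\gamma_j(Q)(2z)^{d-2j}=(2\sinh(u/2))^{d+1}F(u)=H^dB(z)^{d+1}\Psi(u).
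\end{equation}

Vi\`ete's product reads $B(z)=\prod_{l\ge1}z_l$, where $z_0=z$ and $z_l^2=(1+z_{l-1})/2$. By the triangle inequality, each $|z_l|$ is at most its value at $|z|$. Keeping the first factor exactly, we find for bounded $\rho>0$ and $|\vartheta|<\pi$ that
\begin{equation}\label{eq:decay}
\frac{|B(\rho e^{\ii\vartheta})|}{B(\rho)}\le\Bigl(\frac{|1+\rho e^{\ii\vartheta}|}{1+\rho}\Bigr)^{1/2}\le e^{-c\rho\vartheta^2}.
\end{equation}
With $a(\rho)=\rho B'(\rho)/B(\rho)$, we have for small $\vartheta$
\begin{equation}\label{eq:taylor}
\log\frac{B(\rho e^{\ii\vartheta})}{B(\rho)}=\ii a(\rho)\vartheta-\tfrac12\rho a'(\rho)\vartheta^2+O(\rho|\vartheta|^3).
\end{equation}
Comparison with \eqref{eq:decay} shows that $a'\ge c$ on bounded intervals. Moreover $a(0)=0$, and $a(\cosh v)=\coth v\,(\coth v-1/v)\to1$ as $v\to\infty$. So the equation
\[
a(\rho)=\frac{d-2j}{d+1}
\]
has a unique solution $\rho\ge0$. Write $\rho=\cosh(u_j/2)$ with $u_j\in\ii[0,\pi]\cup[0,\infty)$, and note that $\Theta(u_j)>0$. The following statement contains Theorem~\ref{thm:gamma}.

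\begin{Theorem}
Fix $\varepsilon>0$. Uniformly for $\varepsilon d\le j\le d/2$,
\[
\gamma_j(Q)=(1+o(1))\,\frac{\vol(Q)}{2^d}\,\Theta(u_j)\,\gamma_j([-1,1]^d)>0 .
\]
\end{Theorem}

\begin{proof}
Put $m=d-2j$. Then $\rho$ is bounded, and $m$ has the same order as $d\rho$. It suffices to argue along sequences on which $\rho$ converges and $m$ is constant or tends to infinity.

Suppose that $\rho$ has a positive limit. Since $\Gamma$ has the parity of $m$,
\[
2^m\gamma_j(Q)=\frac1{\pi\rho^m}\int_{-\pi/2}^{\pi/2}\Gamma(\rho e^{\ii\vartheta})e^{-\ii m\vartheta}\,d\vartheta .
\]
Insert \eqref{eq:Gamma}. The range $|\vartheta|\ge\pi/4$ is exponentially negligible by \eqref{eq:decay} and Proposition~\ref{prop:rough}. On the remaining range, $\Psi=\Theta+o(1)$, and the functions $\Theta$ are equicontinuous. Laplace's method, with \eqref{eq:decay} and \eqref{eq:taylor}, gives
\begin{equation}\label{eq:saddle}
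2^m\gamma_j(Q)=2H^d\bigl(\Theta(u_j)+o(1)\bigr)\frac{B(\rho)^{d+1}\rho^{-m}}{\sqrt{2\pi(d+1)\rho a'(\rho)}} .
\end{equation}

Now suppose that $\rho\to0$. For $z=o(1)$, take $u=u(z)$ near $\pi\ii$, so that $u(-z)=2\pi\ii-u(z)$. In the inner sum of \eqref{eq:periodic} with exponent $l$, the terms other than the two nearest poles sum to $O((2\pi)^{-l})$. By Proposition~\ref{prop:disc}, they contribute $O(H^dR^{-d})$ to $F(u)$. Since $R>\pi$,
\[
\Gamma(z)/H^d=G(z)+(-1)^dG(-z)+O\bigl(e^{-cd}B(0)^{d+1}\bigr),\qquad G(z)=B(z)^{d+1}\Phi(u(z)).
\]
The same proposition gives $\Phi(u(z))=\Theta(\pi\ii)+o(1)$. The two main terms have the same coefficient of $z^m$.

If $m\to\infty$, Laplace's method on the full circle $|z|=\rho$ gives \eqref{eq:saddle} again. If $m$ is constant, we use the circle $|z|=1/d$ and the limit $(B(y/d)/B(0))^{d+1}\to e^{2y/\pi}$. This yields
\[
2^m\gamma_j(Q)=2H^d\bigl(\Theta(u_j)+o(1)\bigr)\Bigl(\frac2\pi\Bigr)^{d+1}\frac{(2d/\pi)^m}{m!}.
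\]

In every case, $\gamma_j(Q)$ is asymptotic to $H^d\Theta(u_j)$ times a positive number depending only on $d$ and $j$. For the cube, $w_i=1/(2d)$ and hence $\Theta\to1$. Comparing with the cube finishes the proof.
\end{proof}

\subsection{Zeros and Ehrhart coefficients}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (1) is immediate from Theorem~\ref{thm:asymptotic}.

Suppose that (2) fails along a sequence with $d\to\infty$. Order the weights decreasingly, and pass to a subsequence on which $w_i\to\omega_i$ for each $i$. Then $\omega_1\ge\kappa$. Since $\sum_{i>l}w_i^2\le1/l$, the functions $\Theta$ converge near $0$ to $\prod_i\psi(\omega_iu)$.

By \eqref{eq:RR}, the coefficient of $k^{d-m}$ in $L_Q$ is a positive multiple of $[u^m]e^{u/2}\Phi(u)$. So, by Proposition~\ref{prop:mult}, the meromorphic function $e^{u/2}\prod_i\psi(\omega_iu)$ has nonnegative Taylor coefficients. It has a pole at $2\pi\ii/\omega_1$ and no real pole. This contradicts Pringsheim's theorem.
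\end{proof}

Part (2) applies, for example, to the smooth reflexive polytopes
\[
\{x\in\RR^d:x_i\ge-1\text{ for all }i,\ x_d\le1,\ x_1+\dots+x_{d-1}\le1+(d-1)x_d\},
\]
for which the weight of the facet $x_d=1$ tends to $1/2$.

\subsection{Pseudo-symmetric polytopes}

The integral and the symmetry used below come from \cite[Lemma~5.1]{OT}. We apply them to the whole polynomial at once.

\begin{proof}[Proof of Theorem~\ref{thm:magic}]
Let $Q_d=\{x\in[-1,1]^d:|x_1+\dots+x_d|\le1\}$ with $d\ge2$, and put $\lambda_a=a+(1+e)/2$. By \cite[Propositions~2.5 and~4.1]{OT},
\[
L_{Q_d}(k)=(2k+1)^e\lambda_m\sum_{J\subseteq\{0,\dots,m-1\}}(4k(k+1))^{|J|}\Delta_J,
\]
where $\Delta_J$ is the divided difference of $t^{|J|-1/2}$ at the nodes $\lambda_a^2$ for $a\in J\cup\{m\}$. Inserting $t^{-1/2}=\frac2\pi\int_0^\infty dv/(t+v^2)$ gives
\[
\Delta_J=\frac2\pi\int_0^\infty\prod_{a\in J}\frac{v^2}{v^2+\lambda_a^2}\,\frac{dv}{v^2+\lambda_m^2}.
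\]
Substitute $v=\lambda_m\exp(x)$, and put $\tau_a=\log(\lambda_m/\lambda_a)>0$. With $x$ random of density $1/(\pi\cosh x)$, we obtain
\[
M_{Q_d}(y)=(1+y)^e\,\EE\prod_{a<m}\bigl(1+2y\tanh(\tau_a+x)+y^2\bigr).
\]
The even and odd parts of $\tanh(\tau_a+x)$ are
\[
p_a(x)=\frac{\sinh2\tau_a}{\cosh2\tau_a+\cosh2x},\qquad q_a(x)=\frac{\sinh2x}{\cosh2\tau_a+\cosh2x}.
\]
In the expansion of $\prod_{a\in J}(p_a+q_a)$, a term with an odd number of factors $q_a$ has mean zero, and every other term is nonnegative. The $p_a$ are positive decreasing functions of $|x|$. Chebyshev's integral inequality therefore gives
\[
1\ge\EE\prod_{a\in J}\tanh(\tau_a+x)\ge\prod_{a\in J}r_a,\qquad r_a=\EE\,p_a=\frac{\lambda_m-\lambda_a}{\lambda_m+\lambda_a}.
\]
We have $\prod_{a<m}r_a=\binom dm^{-1}\ge4^{-m}$. By the inequality of arithmetic and geometric means, the $l$-th elementary symmetric function of the $r_a$ is at least $\binom ml4^{-l}$. Hence
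\[
M_{Q_d}(y)=(1+y)^e\sum_{l=0}^mc_l\,y^l(1+y^2)^{m-l},\qquad\binom ml2^{-l}\le c_l\le\binom ml2^l .
\]
This proves the bounds for $Q_d$, which is the dual of the symmetric edge polytope of the cycle of length $d+1$ \cite{Konoike}.

Now let $P$ be a pseudo-symmetric smooth Fano polytope. By \cite{Ewald}, $P^\vee$ is a product of segments $[-1,1]$, polytopes $Q_{2l}$, and duals of pseudo-del Pezzo polytopes of dimensions $2l$. Their magic transforms are $1+y$, $M_{Q_{2l}}$, and $\frac12\bigl((1+y)^{2l}+M_{Q_{2l}}\bigr)$, the last by \cite[Proposition~6.2]{OT}. Each factor satisfies the bounds, and magic transforms multiply. Since $(1+y)^2\ge1+\frac12y+y^2$ coefficientwise, the product satisfies them too.
\end{proof}

\subsection{Further questions}

The restriction $j\ge\varepsilon d$ arises because our estimates for $\Psi$ hold for bounded $\Re u$. The first coefficients $\gamma_j$ depend on the lattice points in small dilates of $P^\vee$, which these estimates do not control.

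\begin{Question}
Can the range in Theorem~\ref{thm:gamma} be extended to all $j$, at least when $P^\vee$ has the integer decomposition property?
\end{Question}

\begin{thebibliography}{99}

\bibitem{AS} M.~F. Atiyah and I.~M. Singer, The index of elliptic operators: III, \emph{Ann. of Math.} 87 (1968), 546--604.

\bibitem{Batyrev} V.~V. Batyrev, On the classification of smooth projective toric varieties, \emph{Tohoku Math. J.} 43 (1991), 569--585.

\bibitem{BM} J.~Bourgain and V.~D. Milman, New volume ratio properties for convex symmetric bodies in $\RR^n$, \emph{Invent. Math.} 88 (1987), 319--340.

\bibitem{BW} F.~Brenti and V.~Welker, The Veronese construction for formal power series and graded algebras, \emph{Adv. in Appl. Math.} 42 (2009), 545--556.

\bibitem{Casagrande} C.~Casagrande, The number of vertices of a Fano polytope, \emph{Ann. Inst. Fourier} 56 (2006), 121--130.

\bibitem{CLNP} F.~Castillo, F.~Liu, B.~Nill and A.~Paffenholz, Smooth polytopes with negative Ehrhart coefficients, \emph{J. Combin. Theory Ser. A} 160 (2018), 316--331.

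\bibitem{CP} D.~Corey and S.~Payne, Quadratic triangulations of smooth reflexive polytopes, arXiv:2612.09770.

\bibitem{CLS} D.~A. Cox, J.~B. Little and H.~K. Schenck, \emph{Toric varieties}, Amer. Math. Soc., 2011.

\bibitem{Ewald} G.~Ewald, On the classification of toric Fano varieties, \emph{Discrete Comput. Geom.} 3 (1988), 49--54.

\bibitem{FH} L.~Ferroni and A.~Higashitani, Examples and counterexamples in Ehrhart theory, \emph{EMS Surv. Math. Sci.} (2024), doi:10.4171/EMSS/86.

\bibitem{Konoike} M.~Konoike, A new class of magic positive Ehrhart polynomials of reflexive polytopes, arXiv:2409.16648.

\bibitem{LT} F.~Liu and J.~Tang, Gal's conjecture for the $h^*$-polynomials of Gorenstein polytopes, arXiv:2612.28518.

\bibitem{Mustata} M.~Musta\c t\u a, Vanishing theorems on toric varieties, \emph{Tohoku Math. J.} 54 (2002), 451--470.

\bibitem{OT} H.~Ohsugi and A.~Tsuchiya, Magic positivity for polar duals of pseudo-symmetric smooth Fano polytopes, arXiv:2610.06419.

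\bibitem{PK} A.~V. Pukhlikov and A.~G. Khovanskii, The Riemann--Roch theorem for integrals and sums of quasipolynomials on virtual polytopes, \emph{St. Petersburg Math. J.} 4 (1993), 789--812.

\bibitem{Schneider} R.~Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge Univ. Press, 2014.

\end{thebibliography}

\end{document}
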